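\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Multipliers of critical smoothness]{Spectral multiplier theorems of critical smoothness on $2$-step stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a homogeneous sublaplacian on a $2$-step stratified group $G$ of topological dimension $d$, whose second layer has dimension at most $3$. We prove that $F(\sqrt L)$ is bounded on $L^p(G)$ under a Mihlin--H\"ormander condition of the sharp order $s>d(1/p-1/2)$, for $p$ in an explicit range. Apart from two families of groups, this is the Stein--Tomas range of the first layer. Unless $G$ is the product of the free group $N_{3,2}$ and an abelian group, we also obtain weak type estimates at the critical order, down to $p=1$. The exception is genuine: the Bochner--Riesz means of order $(d-1)/2$ are of weak type $(1,1)$ if and only if $G$ is not such a product. For second layers of any dimension, the endpoint estimates follow from the convergence of a single integral.
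\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $G$ is a $2$-step stratified group with Lie algebra $\g=\g_1\oplus\g_2$, and $L=-\sum_i X_i^2$ is the sublaplacian associated with an orthonormal basis of $\g_1$. We set $d_i=\dim\g_i$, so that $d=d_1+d_2$ and $Q=d_1+2d_2$ are the topological and the homogeneous dimension. Multipliers will be bounded, even Borel functions $F$, applied to $\sqrt L$. Fix a smooth $\chi\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\Z}\chi(2^{-j}t)=1$ for $t>0$. The Mihlin--H\"ormander condition of order $s$ is
\begin{equation}\label{eq:mh}
\sup_{t>0}\|F(t\cdot)\,\chi\|_{W_2^s}<\infty .
\end{equation}
For $s>Q/2$ it implies that $F(\sqrt L)$ is of weak type $(1,1)$ \cite{Ch91,MaMe}. M\"uller and Stein \cite{MSt} and Hebisch \cite{He} found groups on which $Q$ can be replaced by $d$. Our starting point is the following result.

\begin{thm}[Martini and M\"uller \cite{MM14}]\label{thm:MM}
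If $d_2\le2$ or $d\le7$, and \eqref{eq:mh} holds for some $s>d/2$, then $F(\sqrt L)$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$.
\end{thm}

Some hypothesis on $G$ is needed here, by the examples of Yang \cite{Ya}. The order $d/2$ cannot be lowered \cite{MM16}, and for a single $p$ the condition $s\ge d|1/p-1/2|$ is necessary \cite{MMN}. Two questions remain: whether $s>d|1/p-1/2|$ is sufficient, and what happens at the critical order itself. We address both for all groups with $d_2\le3$, a class which contains those of Theorem~\ref{thm:MM}.

For $\eta\in\g_2^*$ write $\omega_\eta(x,x')=\eta([x,x'])=\langle J_\eta x,x'\rangle$. Three groups with $d_2=3$ play a special role. In each of them the space of forms $\omega_\eta$ is spanned by $e_1\wedge e_2$, $e_1\wedge e_3$ and a third form. For the free group $N_{3,2}$ this is $e_2\wedge e_3$, on $\R^3$. For the groups $G_A$ and $G_C$, called (37A) and (37C) in \cite{MM14}, it is $e_1\wedge e_4$ and $e_1\wedge e_4+e_2\wedge e_3$ respectively, on $\R^4$. For $d_2\le3$ set
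\[
p_G=\begin{cases}
2d_1/(d_1+2)&\text{if }G\cong N_{3,2}\times\R^n\text{ for some }n\ge0,\\
2(d_1+3)/(d_1+7)&\text{if }G\cong G_C\times\R^n\text{ for some }n\ge0,\\
2(d_1+1)/(d_1+3)&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:main}
Suppose that $d_2\le3$.
\begin{itemize}
\item[(i)] If $1<p\le p_G$ and \eqref{eq:mh} holds for some $s>d(1/p-1/2)$, then $F(\sqrt L)$ is bounded on $L^p(G)$.
\end{itemize}
Suppose in addition that $G$ is not isomorphic to any $N_{3,2}\times\R^n$.
\begin{itemize}
\item[(ii)] If $1<p<p_G$ and \eqref{eq:mh} holds with $s=d(1/p-1/2)$, or merely with $W_2^s$ replaced by the Besov space $B^s_{2,\infty}$, then $F(\sqrt L)$ is of weak type $(p,p)$.
\item[(iii)] $F(\sqrt L)$ is of weak type $(1,1)$, and bounded on $L^p(G)$ for $1<p<\infty$, if
\begin{equation}\label{eq:crit}
\sup_{r>0}\|r\widehat F(r\cdot)\,\chi\|_{W_2^{(d-1)/2}}<\infty .
\end{equation}
\end{itemize}
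\end{thm}

Condition \eqref{eq:crit} is a limiting case of \eqref{eq:mh}. It follows from \eqref{eq:mh} for any $s>d/2$, and it also holds for $F(\lambda)=(1-\lambda^2)_+^{(d-1)/2}$; see \S\ref{s:cz}. By \cite{MMN}, none of the orders of smoothness in Theorem~\ref{thm:main} can be decreased. Nor can the excluded groups be allowed in (iii).

\begin{thm}\label{thm:neg}
For every sublaplacian on $N_{3,2}\times\R^n$, $n\ge0$, the operator $(1-L)_+^{(d-1)/2}$ is not of weak type $(1,1)$.
\end{thm}

\begin{cor}\label{cor:BR}
Let $d_2\le3$. Then $(1-L)_+^{(d-1)/2}$ is of weak type $(1,1)$ if and only if $G$ is not isomorphic to any $N_{3,2}\times\R^n$. When this is so, $(1-L)_+^{d(1/p-1/2)-1/2}$ is of weak type $(p,p)$ for $1\le p<p_G$.
\end{cor}

Most of Theorem~\ref{thm:main} comes from a criterion with no restriction on $d_2$. Let $\jb{\nu}=(1+|\nu|^2)^{1/2}$ and
\[
D(\nu)=\det(1+J_\nu),\qquad
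a(G)=\inf\Big\{a\ge\tfrac12:\ \int_{\g_2^*}D(\nu)^{-a}\,\frac{d\nu}{\jb{\nu}}<\infty\Big\}.
\]

\begin{thm}\label{thm:gen}
Let $G$ be any $2$-step stratified group with $a(G)<1$. Then statements (i)--(iii) of Theorem~\ref{thm:main} hold with $p_G$ replaced by $(2+2\kappa)/(2+\kappa)$, where $\kappa=(d_1-1)(1-a(G))$.
\end{thm}

If every $J_\eta$ with $\eta\neq0$ has rank at least $r$, then $D(\nu)\gtrsim\jb{\nu}^r$ and $a(G)\le\max\{1/2,(d_2-1)/r\}$. So Theorem~\ref{thm:gen} applies whenever $d_2\le r$. The strict inequality $a(G)<1$ cannot be relaxed, because $a(N_{3,2})=1$. It is not necessary, however, because $a(G_A)=1$ too. We do not claim that $p_G$ is optimal, and we leave open whether (ii) holds on $N_{3,2}\times\R^n$.

For the Euclidean Laplacian, the theory behind Theorem~\ref{thm:main} is due to Fefferman \cite{Fe}, Christ \cite{Ch88}, Seeger \cite{Se}, and Lee, Rogers and Seeger \cite{LRS}, among others. On $2$-step groups, the closest results on (i) are those of Niedorf. He treats M\'etivier groups, in a range contained in $p\le 2(d_2+1)/(d_2+3)$ \cite{Ni1}, and certain groups for which $J_\eta$ has constant rank \cite{Ni2}; for $N_{3,2}$ his range reduces to $p=1$. On Heisenberg groups, (i) was obtained by M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} in a range whose upper end tends to $2$ as the dimension grows, and we claim no improvement of that range. Endpoint estimates on groups of Heisenberg type have been derived from the wave equation in \cite{MSe,BCGW}. On $N_{3,2}\times\R^n$ the condition $s>d/2$ is sufficient \cite{MM13,Ma15}, while the Euclidean wave estimates fail \cite{MM26,WYZ}. Yang \cite{Ya} studies the failure of endpoint estimates for sublaplacians whose critical order exceeds $d/2$.

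As in \cite{MM14}, we decompose along the spectrum of the vector $\UU$ of central derivatives $-iU_1,\dots,-iU_{d_2}$. Let $\chi_0=1-\sum_{j\ge1}\chi(2^{-j}\cdot)$ on $[0,\infty[$. For $j\ge1$, let $\zeta_{j,l}(\nu)$ be $\chi(2^{-l}|\nu|)$ if $l>-j$, $\chi_0(2^{-l}|\nu|)$ if $l=-j$, and $0$ if $l<-j$. For smooth $F$ supported in $[1/4,4]$ (here $F$ is a function of $L$) put
\[
S_{j,l}(F)=F(4^{-j}L)\,\zeta_{j,l}(2^{-j}\UU),\qquad \|F\|_{(j)}=\sum_{k=0}^N2^{-jk}\|F^{(k)}\|_2 .
\]
The integer $N$ is large, and may depend on all the fixed exponents. We write $\sigma=\sigma(p)=1/p-1/2$. The endpoint results are reduced to the following estimates, where the essential point is the decay in $l$.

\begin{prp}\label{prp:key}
Let $G$ be as in Theorem~\ref{thm:main}(ii) or in Theorem~\ref{thm:gen}, and let $p\geq1$ be smaller than the corresponding exponent $p_G$. Then there is $c>0$ such that
\begin{align}
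\|S_{j,l}(F)\|_{p\to p}&\lesssim2^{-c|l|}\,2^{jd\sigma}\|F\|_{(j)},\label{eq:keyp}\\
\Big\|\sum_jS_{j,l}(F_j)\Big\|_{1\to1}&\lesssim2^{-c|l|}\Big(\sum_j2^{jd}\|F_j\|_{(j)}^2\Big)^{1/2}.\label{eq:key1}
\end{align}
\end{prp}

To prove it we do not differentiate the eigenvalues of $J_\eta$, so their singularities need not be resolved. We split $\zeta_{j,l}$ into thin sectors. Each sector produces a kernel concentrated on a box which is almost a subgroup. The first-layer part of this box comes from Hebisch's weight $|J_\eta x|$ \cite{He}, and the second-layer part is controlled on average by B\'ezout's theorem. Restriction estimates on caps were used in \cite{Ni2}. Ours combine the argument of Tomas \cite{To} with the flow of $L/|\UU|$, which appears in \cite{MSe}.

The restriction estimates are proved in \S\ref{s:res} and the localization in \S\ref{s:box}; both hold on every $2$-step group. Proposition~\ref{prp:key} is proved in \S\S\ref{s:sum}--\ref{s:three}, and the weak type estimates in \S\ref{s:cz}. The groups $N_{3,2}\times\R^n$ are the subject of \S\ref{s:n32}.

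\section{Joint functional calculus and restriction estimates}\label{s:res}

We use exponential coordinates, in which $(x,u)(x',u')=(x+x',u+u'+[x,x']/2)$, and we fix a Euclidean norm on $\g_2^*$. Note that $|\eta|\sim\|J_\eta\|$. After a Fourier transform in $u$, the vector $\UU$ becomes multiplication by $\mu\in\g_2^*$, and $-iX$ becomes $-i\nabla+\frac12J_\mu x$. For $\Re z>0$ the kernel of $e^{-zL}$ becomes
\begin{equation}\label{eq:mehler}
p_z^\mu(x)=(4\pi)^{-d_1/2}\prod_{i=1}^{d_1}\Big(\frac{b_i}{\sinh zb_i}\Big)^{1/2}\exp\Big(-\frac14\sum_{i=1}^{d_1}b_i\coth(zb_i)\,x_i^2\Big),
\end{equation}
where the $b_i$ are the singular values of $J_\mu$ and the $x_i$ are coordinates in a corresponding orthonormal eigenbasis of $-J_\mu^2$ (see \cite[Proposition~4]{MM16}, \cite[Lemma~2.1]{Ya}). Moreover $|\UU|\lesssim L$, so $S_{j,l}(F)=0$ unless $2^l\lesssim2^j$.

We need three further standard facts. First, $F(L)$ has a Schwartz kernel if $F\in C_c^\infty(\R)$ \cite{Hu}. Second, if $F$ is even and $\widehat F$ is supported in $[-r,r]$, then the kernel of $F(\sqrt L)$ is supported in a ball of radius $O(r)$ \cite{Me}. Third, let $\Phi_i$ be operators in the joint calculus, whose kernels are uniformly in $L^1$ and whose multipliers have supports of bounded overlap. Then interpolation between $p=1$ and $p=2$ gives
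\begin{equation}\label{eq:orth}
\Big\|\sum_i\Phi_ig_i\Big\|_p^p\lesssim\sum_i\|g_i\|_p^p,\qquad
\big\|(\|\Phi_if\|_p)_i\big\|_{\ell^{p'}}\lesssim\|f\|_p\qquad(1\le p\le2).
\end{equation}

Given $R\ge1$, write $H=L/R^2$ and $\VV=\UU/R$. The spectral variables of $H$ and $\VV$ are called $\lambda$ and $\nu$. A \emph{sector of size} $T$ is a set $\Gamma=\{rv:T/2\le r\le2T,\ v\in\Sigma\}$, where $\Sigma$ is a Borel subset of the unit sphere. We call $\Lambda\ge1$ a \emph{cluster constant} for a set $\Gamma$ if
\[
\|\one_I(H)\one_\Gamma(\VV)\|_{p\to2}\le\Lambda\,R^{d\sigma-1/2}|\Gamma|^\sigma
\]
for all intervals $I\subseteq[1/8,8]$ of length at most $1/R$. By orthogonality, every $m$ supported in $[1/8,8]\times\Gamma$ then satisfies
\begin{equation}\label{eq:cluster}
\|m(H,\VV)\|_{p\to2}\le\Lambda R^{d\sigma}|\Gamma|^\sigma[m],\qquad
[m]^2=\frac1R\sum_{\iota\in\Z}\ \sup_{R\lambda\in[\iota,\iota+1],\ \nu}|m(\lambda,\nu)|^2 .
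\end{equation}
The quantity $[m]$ is a variant of the norm introduced in \cite{CS}. Set
\[
p_*=\frac{2(d_1+1)}{d_1+3},\qquad\beta=\beta(p)=\frac1{p'(d_1-1)}.
\]

\begin{prp}\label{prp:res}
Let $1\le p<p_*$ and $\eps>0$. Let $\Gamma$ be a sector of size $T$, or the ball $\{|\nu|\le2T\}$. Then $C_{p,\eps}\jb{T}^\eps\sup_\Gamma D^{\beta}$ is a cluster constant for $\Gamma$.
\end{prp}
\begin{proof}
The ball is a union of dyadic sectors, so we consider a sector. Let $\rho=T/R$, and write $\mu=\rho rv$ with $|v|=1$. After a dilation, $\Lambda$ is a cluster constant, up to a fixed factor, if
\begin{equation}\label{eq:unit}
\|\one_I(L)\one_\Gamma(R\UU)\|_{p\to2}^2\lesssim\Lambda^2R^{-1}(\rho^{d_2}|\Sigma|)^{2\sigma}.
\end{equation}

For $p=1$ we average over dilations, as in \cite[Lemma~2.2]{Ya}. The left-hand side is a constant times $\int_{R\mu\in\Gamma}\pi_\mu(I)\,d\mu$, where $\pi_\mu$ is the positive measure with Laplace transform $p_z^\mu(0)$. By \eqref{eq:mehler}, $\pi_{r\mu}(I)=r^{d_1/2}\pi_\mu(I/r)$ and $\pi_\mu([0,16])\lesssim1$. Hence $\int_{1/2}^2\pi_{\rho rv}(I)\,dr\lesssim|I|$, and \eqref{eq:unit} holds with $\Lambda=1$.

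Now let $1<p<p_*$, that is, $\sigma(d_1+1)>1$. Fix $\lambda_0\in I$. Choose a Schwartz function $\phi\ge0$, positive on $[-2,2]$, with $\widehat\phi$ supported in $[-1,1]$. Choose a smooth $\chi_1\ge0$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. We regard $r$ and $v$ as functions of $\UU$, and set $z=1-it$. The projection in \eqref{eq:unit} is dominated by a constant times
\[
B=\frac1R\int\widehat\phi(t/R)\,B_t\,dt,\qquad B_t=e^{-it\lambda_0/r}e^{-zL/r}\chi_1(r)\one_\Sigma(v),
\]
since $B=2\pi\phi(R(L-\lambda_0)/r)e^{-L/r}\chi_1(r)\one_\Sigma(v)$. It therefore suffices to bound $\|B\|_{p\to p'}$.

Let $b_i$ be the singular values of $J_{\rho v}$. By \eqref{eq:mehler},
\[
p_{z/r}^{\rho rv}(x)=(r/4\pi)^{d_1/2}\prod_i(b_i/\sinh zb_i)^{1/2}e^{-rq},
\]
where $q$ does not depend on $r$ and $\Re q\ge0$. In the kernel of $B_t$, the integral in $r$ thus has a phase equal to $-t\lambda_0/r$ plus a linear function, and an amplitude of uniformly bounded variation. By van der Corput's lemma, the kernel of $h(v)B_t$ is bounded, for any bounded function $h$, by
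\[
C\rho^{d_2}\int_\Sigma|h(v)|\,\Delta(t,v)\,dv,\qquad\Delta(t,v)=\jb{t}^{-1/2}\prod_i\Big|\frac{b_i}{\sinh zb_i}\Big|^{1/2}.
\]
Insert the factor $\Delta(t,v)^{2\sigma-\tau}$ in the integral defining $B$, and let $M=\sup_{v\in\Sigma}\int_{-R}^R\Delta^{2\sigma}dt$. For $\Re\tau=0$ the resulting operator has $L^2\to L^2$ norm $O(M/R)$. For $\Re\tau=1$ it has $L^1\to L^\infty$ norm $O(\rho^{d_2}|\Sigma|M/R)$. Stein's interpolation theorem, at $\tau=2\sigma$, gives \eqref{eq:unit} with $\Lambda^2=M$.

Since $|\sinh zb|^2\ge b^2+\sin^2tb$, we have $|b/\sinh zb|\lesssim\jb{\operatorname{dist}(t,\pi\Z/b)}^{-1}$. Hence $\int_{-R}^R|b/\sinh zb|^{\sigma(d_1+1)}dt\lesssim\jb{Rb}$, also for $b=0$. H\"older's inequality with $d_1+1$ factors now yields
\[
M\lesssim\sup_{v\in\Sigma}\prod_i\jb{Rb_i}^{1/(d_1+1)}=\sup_{v\in\Sigma}D(Tv)^{1/(d_1+1)}.
\]
Finally, interpolate between $p=1$ and an exponent close to $p_*$. This proves the claim, because $\beta$ is linear in $1/p'$, $\beta(p_*)=1/(2(d_1+1))$, and $D\lesssim\jb{T}^{d_1}$ on $\Gamma$.
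\end{proof}

\section{Boxes and weighted estimates}\label{s:box}

For $\nu\in\g_2^*$ we define a Euclidean norm on $\g_2^*$, in terms of Hilbert--Schmidt norms, by
\[
|\eta|_\nu^2=\min\big\{\|Y\|^2+\|Y'\|^2+\|Y''\|^2:\ J_\eta=J_\nu Y+Y'J_\nu+Y''\big\}.
\]
Consider the ellipsoids
\[
\cX_\nu=\{x\in\g_1:|(1+J_\nu)x|\le1\},\qquad\cU_\nu=\{u\in\g_2:|\eta(u)|\le|\eta|_\nu\text{ for all }\eta\}.
\]
As $|(1+J_\nu)x|^2=|x|^2+|J_\nu x|^2$, the definitions give
\[
|\cX_\nu|\sim D(\nu)^{-1},\qquad|\eta|/\jb{\nu}\lesssim|\eta|_\nu\lesssim|\eta|,\qquad[\cX_\nu,\cX_\nu]\subseteq C\,\cU_\nu .
\]
They also show that $\cX_\nu$, $\cU_\nu$ and $D(\nu)$ change only by bounded factors if $\nu$ is replaced by $r\nu+\nu'$, with $r\sim1$ and $|\nu'|\lesssim1$.

\begin{lem}\label{lem:bezout}
For $T\ge2$ we have $\int_{|\nu|\le T}|\cU_\nu|\,d\nu\lesssim(\log T)^{d_2}$.
\end{lem}
\begin{proof}
Diagonalize $J_\nu$ in a unitary basis, with eigenvalues $i\theta_k$. Then
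\[
|\eta|_\nu^2=\sum_{k,k'}\frac{|(J_\eta)_{kk'}|^2}{1+\theta_k^2+\theta_{k'}^2}.
\]
Let $\Psi_\tau(\nu)=\tau(\tau+J_\nu)^{-1}$. The $(k,k')$ entry of $\partial_\eta\Psi_\tau(\nu)$ has modulus
\[
\frac{\tau|(J_\eta)_{kk'}|}{|\tau+i\theta_k|\,|\tau+i\theta_{k'}|}.
\]
Taking $\tau^2\sim1+\theta_k^2+\theta_{k'}^2$, we see that $|\eta|_\nu\lesssim\max_{\psi\in\mathcal F}|d\psi_\nu(\eta)|$. Here $\mathcal F$ is the set of the entries, in a fixed real basis, of the matrices $\Psi_\tau$ with $\tau\in[1,CT]$ dyadic. Thus $\cU_\nu$ lies in a fixed multiple of the convex hull of the vectors $\pm d\psi_\nu$, and
\[
|\cU_\nu|\lesssim\sum_{\psi_1,\dots,\psi_{d_2}\in\mathcal F}|\det(d\psi_1,\dots,d\psi_{d_2})(\nu)|.
\]
Each $\psi\in\mathcal F$ is a rational function of degree at most $d_1$, and $|\psi|\le1$. By B\'ezout's theorem, every value of $(\psi_1,\dots,\psi_{d_2})$ has $O(1)$ preimages with nonzero Jacobian. By the area formula, each of the $O((\log T)^{d_2})$ determinants has integral $O(1)$.
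\end{proof}

A \emph{box adapted to} $\Gamma$ is a product $E=\cX\times\cU$ of centred ellipsoids such that
\[
[\cX,\cX]\subseteq C\,\cU,\qquad\cX_\nu\subseteq C\cX,\qquad\cU_\nu\subseteq C\,\cU\qquad\text{for all }\nu\in\Gamma,
\]
with a fixed constant $C$. The product of the unit balls is adapted to every set.

For the rest of this section, $R=2^j$ and $T=2^l$, with $R^{-1}\le T\lesssim R$. The set $\Gamma$ is as in Proposition~\ref{prp:res}, with $|\Gamma|\gtrsim\min\{1,T^{d_2}\}$, and $E$ is a box adapted to it. The function $\zeta$ is supported in $\Gamma$ and satisfies $|\partial^\gamma\zeta|\le C_\gamma\max\{1,T^{-1}\}^{|\gamma|}$ for all $\gamma$. Finally, $F$ is supported in $[1/4,4]$, $S=F(H)\zeta(\VV)$, and $K$ is the kernel of $S$.

\begin{lem}\label{lem:mom}
Let $1\le p<p_*$. Let $\wp$ be a product of at most $M$ linear forms $\langle a,x\rangle$ and $\eta(u)$, each bounded by $1$ on $E$. Then, for $N$ large depending on $M$,
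\[
\|f*(\wp K)\|_2\le C_M\jb{T}^{C_0}R^{d\sigma}\|F\|_{(j)}\|f\|_p,
\]
where $C_0$ does not depend on $M$.
\end{lem}
\begin{proof}
After a Fourier transform in $u$ we have $H=|P|^2$, where $P=-iR^{-1}\nabla+\frac12J_\nu x$, and multiplication by $\eta(u)$ becomes $iR^{-1}\partial_\eta$, a derivative in $\nu$. Since $H$ is a quadratic Hamiltonian, $W_t=e^{-itRH/2}$ acts on the Schwartz functions and on the tempered distributions on $\g_1$, smoothly in $\nu$ and with polynomial growth in $t$. The Heisenberg equations for $A(t)=W_{-t}AW_t$ are
\[
\dot P=J_\nu P,\qquad\dot x=P,\qquad\eta(\dot u)=\tfrac12\langle J_\eta x,P\rangle.
\]
With $Z_t=\int_0^te^{sJ_\nu}ds$ and $\Theta_t=\int_0^te^{-sJ_\nu}J_\eta Z_s\,ds$, their solution is
\begin{equation}\label{eq:heis}
\begin{aligned}
\langle a,x\rangle(t)&=\langle a,x\rangle+\langle Z_t^*a,P\rangle,\\
\eta(u)(t)&=\eta(u)+\tfrac12\langle J_\eta x,Z_tP\rangle+\tfrac12\langle\Theta_tP,P\rangle .
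\end{aligned}
\end{equation}

Fix $\nu\in\Gamma$. As $E$ is adapted, $a=(1-J_\nu)a'$ and $J_\eta=J_\nu Y+Y'J_\nu+Y''$ with $a',Y,Y',Y''$ bounded. In particular $|a|+|\eta|\lesssim\jb{T}\lesssim R$. Next, $Z_t$, $Z_t^*a$, $\Theta_t$ and all their $\nu$-derivatives are bounded at $\nu$ by powers of $\jb{t}$. To see this, evaluate them at a complex $\nu'$ with $|\nu'-\nu|\le1/\jb{t}$, and put $J=J_{\nu'}$. Then $\|e^{sJ}\|\lesssim1$ for $|s|\le|t|$, and $J_\nu=J+O(1)$. Each factor $J$ coming from $a$ or $J_\eta$ is absorbed by an integration:
\begin{gather*}
\int_0^te^{-sJ}J\,ds=1-e^{-tJ},\qquad
\int_0^t\!\!\int_0^se^{-sJ}Y'Je^{s'J}ds'ds=\int_0^te^{-sJ}Y'(e^{sJ}-1)\,ds,\\
\int_0^t\!\!\int_0^se^{-sJ}JYe^{s'J}ds'ds=\int_0^t(e^{-s'J}-e^{-tJ})Ye^{s'J}ds'.
\end{gather*}
Cauchy's estimates now give the asserted bounds.

Let $\delta$ be the Dirac mass at $0\in\g_1$. Consider finite sums $\sum_\alpha c_\alpha(t,\nu)P^\alpha\delta$, where the $P^\alpha$ are ordered products of components of $P$, and the coefficients have the following properties. They are supported in $\nu\in\Gamma$. They satisfy
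\[
|\partial_\nu^\gamma c_\alpha|\le C_\gamma\jb{t}^{C_\gamma}\max\{1,T^{-1}\}^{|\gamma|}.
\]
Their Fourier transforms in $t$ are supported in an interval $[-CT,CT]$.

The operators \eqref{eq:heis} preserve this class of sums, with uniform bounds. Indeed $x\delta=0$ and $[x_k,P_{k'}]=iR^{-1}\delta_{kk'}$. So a factor $x$ produces a factor $R^{-1}$, which compensates for $|a|$ or $|\eta|$. When $iR^{-1}\partial_\eta$ falls on $P$, it produces $iR^{-1}J_\eta x/2$. When it falls on a coefficient, it costs $R^{-1}|\eta|\max\{1,T^{-1}\}\lesssim1$. The entries of $Z_t$ and $\Theta_t$ are exponential polynomials in $t$ with frequencies $O(T)$. We conclude that
\[
\wp\,W_t\,\zeta\delta=W_t\sum_\alpha c_\alpha(t,\nu)P^\alpha\delta
\]
for a sum in the class, with constants depending on $M$.

By a partition of unity, write $F(\lambda)=\sum_\iota g_\iota(R\lambda-\iota)$, where the $g_\iota$ are supported in $[-1,1]$ and $\sum_\iota\|g_\iota\|_{W_2^N}^2\lesssim R\|F\|_{(j)}^2$. Write also $g_\iota(R\lambda-\iota)=\int\phi_\iota(t)e^{-itR\lambda/2}dt$. Returning to $G$, where $P=-iX/R$, we obtain
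\[
f*(\wp K)=\sum_\alpha m_\alpha(H,\VV)P^\alpha f,\qquad m_\alpha(\lambda,\nu)=\sum_\iota\int\phi_\iota(t)c_\alpha(t,\nu)e^{-itR\lambda/2}dt .
\]
The $\iota$-th term of $m_\alpha$ is $O(\|g_\iota\|_{W_2^N})$, and it vanishes unless $|R\lambda-\iota|\le C_M\jb{T}$. Hence $[m_\alpha]\lesssim\jb{T}\|F\|_{(j)}$, and $m_\alpha$ is supported in $|\lambda|\le C_M'$. We may thus replace $P^\alpha f$ by $\chi_0(H/C_M')P^\alpha f$, whose $L^p$ norm is $O(\|f\|_p)$.

If $C_M\jb{T}\le R/8$, then $m_\alpha$ is supported in $[1/8,8]\times\Gamma$, and \eqref{eq:cluster} and Proposition~\ref{prp:res} complete the proof. Otherwise $R\lesssim\jb{T}$, and the trivial bounds $|m_\alpha|\le R^{1/2}[m_\alpha]$ and $\|\one_{[0,C_M']}(H)\|_{p\to2}\lesssim R^{Q\sigma}$ are enough.
\end{proof}

Let $|\cdot|_\cX$ and $|\cdot|_\cU$ be the norms whose unit balls are $\cX$ and $\cU$. Define the polynomial weight
\[
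w(x,u)=1+|x|_\cX^4+|u|_\cU^2 .
\]
In coordinates which are orthonormal for these norms, the group law has bounded coefficients. So $|x|_\cX+|u|_\cU^{1/2}$ is a homogeneous quasinorm, with uniform constants. A maximal separated set for it gives translates $y_iE$ which cover $G$ with bounded overlap and satisfy $\sum_iw(y_i^{-1}\cdot)^{-Q/2}\lesssim1$.

\begin{prp}\label{prp:box}
Let $1\le p<p_*$ and $\eps>0$, and let $\Lambda$ be a cluster constant for $\Gamma$. Set $A=2^{\eps|l|}\Lambda|\Gamma|^\sigma R^{d\sigma}\|F\|_{(j)}$. Then
\[
\|S\|_{p\to p}\lesssim|E|^\sigma A,\qquad\|Sf\|_2^2\lesssim A^2\sum_i\|f\|_{L^p(y_iE)}^2 .
\]
If $p=1$, then also $\|w^QK\|_2\lesssim A$.
\end{prp}
\begin{proof}
Let $f$ be supported in $E$. In the above coordinates, $w(yy')^M$ is a sum of products $\wp'(y)\wp''(y')$ of monomials, with bounded coefficients. Therefore $w^MSf$ is a sum of terms $(\wp'f)*(\wp''K)$, and Lemma~\ref{lem:mom} gives
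\[
\|w^MSf\|_2\lesssim\jb{T}^{C_0}R^{d\sigma}\|F\|_{(j)}\|f\|_p .
\]
By \eqref{eq:cluster} we also have $\|Sf\|_2\lesssim\Lambda|\Gamma|^\sigma R^{d\sigma}\|F\|_{(j)}\|f\|_p$. These two bounds differ by a fixed power of $2^{|l|}$. For $M$ large, H\"older's inequality therefore yields
\[
\|w^QSf\|_2\le\|Sf\|_2^{1-Q/M}\|w^MSf\|_2^{Q/M}\lesssim A\|f\|_p .
\]
The last assertion follows by taking for $f$ an approximate identity.

A general $f$ can be written as $\sum_if_i$, where the $f_i$ have disjoint supports contained in $y_iE$. With $w_i=w(y_i^{-1}\cdot)$ we have $|Sf|^q\lesssim\sum_i|w_i^{Q/2}Sf_i|^q$ for $1\le q\le2$. The choice $q=2$ gives the second estimate. The choice $q=p$ gives the first, because
\[
\|w_i^{Q/2}Sf_i\|_p\le\|w^{-Q/2}\|_{1/\sigma}\|w_i^QSf_i\|_2\lesssim|E|^\sigma A\|f_i\|_p .\qedhere
\]
\end{proof}

\section{Summation over sectors}\label{s:sum}

We now prove Proposition~\ref{prp:key} for the groups of Theorem~\ref{thm:gen}. As before, $R=2^j$ and $T=2^l$.

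We begin with an observation on \eqref{eq:key1}. Suppose that the kernels $K_j$ are as in Proposition~\ref{prp:box} with $p=1$, for the same $l$ and the same box, and let $A_j$ be the corresponding constants. Suppose also that their cutoffs are supported in the supports of the $\zeta_{j,l}$. Then the central frequencies of $K_j$ satisfy $|\mu|\sim2^{j+l}$, except possibly for $j=-l$. Multiplication by the polynomial $w^Q$ does not enlarge these frequency supports. So the functions $w^QK_j$ are almost orthogonal, and
\begin{equation}\label{eq:multi}
\Big\|\sum_jK_j\Big\|_1\le\|w^{-Q}\|_2\Big\|\sum_jw^QK_j\Big\|_2\lesssim|E|^{1/2}\Big(\sum_jA_j^2\Big)^{1/2}.
\end{equation}

\emph{The case $l\le0$.} Take $\Gamma=\{|\nu|\le2T\}$, and let $E$ be the product of the unit balls. Then $\Lambda\lesssim1$ and $|\Gamma|\sim2^{-d_2|l|}$. Proposition~\ref{prp:box} and \eqref{eq:multi} give \eqref{eq:keyp} and \eqref{eq:key1}. This part holds on every group, for $1\le p<p_*$.

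\emph{The case $l>0$.} Let $v$ run through a maximal $T^{-1}$-separated subset of the unit sphere. A standard homogeneous partition of unity splits $\zeta_{j,l}$ as $\sum_v\zeta_v$. Here the derivatives of $\zeta_v$ are uniformly bounded, and $\zeta_v$ is supported in
\[
\Gamma_v=\big\{\nu:\ T/2\le|\nu|\le2T,\ \big|\nu/|\nu|-v\big|\le2/T\big\}.
\]
We have $|\Gamma_v|\sim T$, the box $\cX_{Tv}\times\cU_{Tv}$ is adapted to $\Gamma_v$, and $D\sim D(Tv)$ on $\Gamma_v$. By Propositions~\ref{prp:res} and~\ref{prp:box}, the operators $S_v=F(H)\zeta_v(\VV)$ satisfy
\begin{equation}\label{eq:sector}
\|S_v\|_{p\to p}\lesssim T^\eps R^{d\sigma}\|F\|_{(j)}\big(T|\cU_{Tv}|\,D(Tv)^{-a_p}\big)^\sigma,\qquad a_p=1-\beta/\sigma .
\end{equation}

Let $\Phi_v$ be a function of $\VV$ which equals $1$ on $\Gamma_v$. We take it to be the product of a radial cutoff to $|\nu|\sim T$ and a bump function adapted to a $T\times1\times\dots\times1$ rectangle. Then \eqref{eq:orth} applies, and $S_v=\Phi_vS_v\Phi_v$. Since $1/p=1/p'+2\sigma$, H\"older's inequality gives
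\[
\Big\|\sum_vS_v\Big\|_{p\to p}\lesssim\Big(\sum_v\|S_v\|_{p\to p}^{1/(2\sigma)}\Big)^{2\sigma}\lesssim T^\eps R^{d\sigma}\|F\|_{(j)}\,\Xi^{2\sigma},
\]
where $\Xi=\sum_v(T|\cU_{Tv}|)^{1/2}D(Tv)^{-a_p/2}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:bezout},
\begin{equation}\label{eq:Xi}
\Xi^2\lesssim(\log 2T)^{d_2}\,\frac1T\int_{|\nu|\sim T}D(\nu)^{-a_p}\,d\nu .
\end{equation}

The inequality $a_p>a(G)$ is equivalent to $p<(2+2\kappa)/(2+\kappa)$, and the latter exponent is at most $p_*$. For such $p$, choose $a\in\left]a(G),a_p\right[$. Since $D(\nu)\gtrsim\jb{\nu}^2$, the right-hand side of \eqref{eq:Xi} is $O((\log2T)^{d_2}T^{-2(a_p-a)})$. Taking $\eps$ small, we obtain \eqref{eq:keyp}. For \eqref{eq:key1}, apply \eqref{eq:multi} to each $v$ and add the results. This produces the same sum $\Xi$, with $a_1=1$. \qed

\section{Groups with second layer of dimension at most $3$}\label{s:three}

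\begin{lem}\label{lem:class}
Let $d_2\le3$. Then $a(G)=1/2$, unless $G$ is the product of some $\R^n$ with $N_{3,2}$, $G_A$ or $G_C$. Moreover $a(G_C\times\R^n)\le3/4$.
\end{lem}
\begin{proof}
$D(\nu)$ is the sum of the squares of all principal Pfaffians of $J_\nu$. Therefore
\[
D(\nu)\gtrsim1+|\nu|^2+|\omega_\nu\wedge\omega_\nu|^2 .
\]
This settles the case $d_2\le2$. Let $d_2=3$, and let $\mathcal Q$ be the space of quadratic forms in $\nu$ spanned by the components of $\omega_\nu\wedge\omega_\nu$.

Suppose that some $q\in\mathcal Q$ has rank at least $2$. Diagonalizing $q$ and fixing one variable, we find
\[
|\{|\nu|\lesssim T:|q(\nu)|\le\tau\}|\lesssim T\tau\log(2+T^2/\tau).
\]
Hence $\int_{|\nu|\sim T}D^{-a}\lesssim T^{2-2a}(\log T)^2$ for $a>1/2$, and $a(G)=1/2$.

Otherwise $\mathcal Q\subseteq\R\nu_1^2$ in suitable coordinates. Write $\omega_\nu=\sum_k\nu_k\omega_k$. Then $\omega_k\wedge\omega_{k'}=0$ unless $k=k'=1$. The forms $\omega_2$ and $\omega_3$ are thus decomposable with a common factor, say $\omega_2=e_1\wedge e_2$ and $\omega_3=e_1\wedge e_3$. From $\omega_1\wedge\omega_2=\omega_1\wedge\omega_3=0$ we get $\omega_1=e_1\wedge e+c\,e_2\wedge e_3$.

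If $c=0$, this gives $G_A\times\R^n$. If $c\neq0$, it gives $N_{3,2}\times\R^n$ when $e$ lies in the span of $e_1,e_2,e_3$, and $G_C\times\R^n$ when it does not. In the last case $D\gtrsim\jb{\nu}^2+\nu_1^4$, so that $\int_{|\nu|\sim T}D^{-a}\lesssim T^{5/2-2a}$ for $a>1/2$.
\end{proof}

For $a(G)=1/2$ and $a(G)=3/4$, the exponent of Theorem~\ref{thm:gen} equals $p_*$ and $2(d_1+3)/(d_1+7)$ respectively. To complete the proof of Proposition~\ref{prp:key}, it remains to treat $G=G_A\times\R^n$, for $l>0$ and $p<p_*$. Here no sectors are needed.

For any inner product on $\g_1$ we can write $J_\eta x=\langle x,e\rangle h_\eta-\langle x,h_\eta\rangle e$, where $|e|=1$ and $\eta\mapsto h_\eta\in e^\perp$ is linear and injective. Let $\Gamma=\{T/2\le|\nu|\le2T\}$ and
\[
\cX=\{x:|x|^2+T^2\langle x,e\rangle^2\le1\},\qquad\cU=\{u:|u|\le1/T\}.
\]
Clearly $[\cX,\cX]\subseteq C\,\cU$, and $\cX_\nu\subseteq C\cX$ for $\nu\in\Gamma$. Moreover $J_\eta=J_\nu Y+Y^*J_\nu$ with $Yx=\langle x,h_\eta\rangle h_\nu/|h_\nu|^2$, so $|\eta|_\nu\lesssim|\eta|/T$. Hence $E=\cX\times\cU$ is adapted to $\Gamma$.

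We have $|\Gamma||E|\sim T^{-1}$, and $D\sim T^2$ on $\Gamma$. Propositions~\ref{prp:res} and~\ref{prp:box} and \eqref{eq:multi} then give \eqref{eq:keyp} and \eqref{eq:key1}, with the factor $T^{\eps+2\beta-\sigma}$. Since $2\beta<\sigma$ exactly when $p<p_*$, Proposition~\ref{prp:key} is proved. \qed

\section{Weak type estimates}\label{s:cz}

Let $F$ be bounded and even. Define $F_m$ by $\widehat{F_m}=\chi(2^{-m}|\cdot|)\widehat F$, and for $j\ge1$ set
\[
F_{j,m}(\lambda)=\chi(\sqrt\lambda)\,F_m(2^{j-m}\sqrt\lambda).
\]
The function $F_m(2^{j-m}\cdot)$ is the convolution of $F(2^{j-m}\cdot)$ with a Schwartz function at scale $2^{-j}$, and its spectrum lies in $|t|\sim2^j$. So, for every $M$,
\begin{align*}
\|F_{j,m}\|_{(j)}&\lesssim\|F_m(2^{j-m}\cdot)\|_{L^2(1/4,4)}+2^{-jM}\|F\|_\infty\\
&\lesssim2^{-js}\sup_{t>0}\|F(t\cdot)\chi\|_{B^s_{2,\infty}}+2^{-jM}\|F\|_\infty .
\end{align*}

By Plancherel's theorem, the norm in \eqref{eq:crit} for $r=2^m$ is comparable to $\big(\int|F_m(2^{-m}\lambda)|^2\jb{\lambda}^{d-1}d\lambda\big)^{1/2}$. Splitting this integral dyadically, we see that \eqref{eq:crit} implies
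\begin{equation}\label{eq:diag}
\sup_m\sum_{j\ge1}2^{jd}\|F_{j,m}\|_{(j)}^2<\infty .
\end{equation}
The same splitting, applied to the dilates of $F$, shows that \eqref{eq:mh} with $s>d/2$ implies \eqref{eq:crit}.

If $F(\lambda)=(1-\lambda^2)_+^{\delta}$ with $\delta>0$, then $\widehat F$ and all its derivatives are $O(\jb{t}^{-\delta-1})$. Thus $F$ satisfies the Besov condition of order $\delta+1/2$, and it satisfies \eqref{eq:crit} when $\delta=(d-1)/2$. Corollary~\ref{cor:BR} therefore follows from Theorems~\ref{thm:main} and~\ref{thm:neg}.

\begin{prp}\label{prp:cz}
Let $G$ be any $2$-step stratified group.
\begin{itemize}
\item[(a)] Let $1<p<q_0\le2$ and $\gamma\ge0$. Suppose that \eqref{eq:keyp} holds for the exponents $p$ and $q_0$, with an additional factor $2^{j\gamma}$ on the right. If $\sup_t\|F(t\cdot)\chi\|_{B^s_{2,\infty}}<\infty$ for $s=d\sigma(p)+\gamma$, then $F(\sqrt L)$ is of weak type $(p,p)$.
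\item[(b)] If \eqref{eq:key1} holds and $F$ satisfies \eqref{eq:crit}, then $F(\sqrt L)$ is of weak type $(1,1)$.
\end{itemize}
\end{prp}
\begin{proof}
We follow the scheme of Christ \cite{Ch88}, with $p=1$ in case (b). The orthogonality between different scales will come from the central frequencies.

Let $f\in L^p\cap L^2$ and $\alpha>0$, and take a Calder\'on--Zygmund decomposition $f=g+\sum_ib_i$. Thus $|g|\lesssim\alpha$ and $\|g\|_p\lesssim\|f\|_p$. Each $b_i$ has mean zero and is supported in a ball $B_i$ of radius $2^{m_i}$, and $\|b_i\|_p^p\lesssim\alpha^p|B_i|$. The balls have bounded overlap, and $\sum_i|B_i|\lesssim\alpha^{-p}\|f\|_p^p$. The function $g$ is handled by $L^2$ boundedness. By $L^2$ convergence we may assume that there are finitely many $b_i$.

Write $F=F_{\le m_i}+\sum_{m>m_i}F_m$, where $F_{\le m}$ has Fourier transform $\chi_0(2^{-m}|\cdot|)\widehat F$. The partial sums converge boundedly and almost everywhere. They converge strongly as functions of $\sqrt L$, since the case $p=1$ of \eqref{eq:unit} and dilation invariance show that $L$ has absolutely continuous spectrum. By finite propagation speed, $F_{\le m_i}(\sqrt L)b_i$ is supported in a fixed dilate of $B_i$, and can be discarded. With $b^m=\sum_{m_i=m}b_i$, we are left with
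\[
\sum_{k\ge1}\sum_mF_m(\sqrt L)\,b^{m-k}.
\]
Given $k$, let $\delta=1/(Q+2)$ and $j_0=\lfloor\delta k\rfloor$, and decompose
\begin{gather*}
F_m(\sqrt L)=F_m(\sqrt L)\chi_0(2^{m-j_0}\sqrt L)+\sum_{j>j_0}\sum_lS_{j,m,l},\\
S_{j,m,l}=F_{j,m}(4^{m-j}L)\,\zeta_{j,l}(2^{2m-j}\UU).
\end{gather*}
A dilation reduces each of the estimates below for a single $m$ to the case $m=0$, in which $S_{j,0,l}=S_{j,l}(F_{j,0})$.

\emph{Low frequencies.} Let $m=0$ and $m_i=-k$, and translate so that $B_i$ is centred at the origin. Let $|\cdot|_G$ be a homogeneous norm. Finite propagation speed gives $\|F_0(\sqrt L)h\|_1\lesssim\|(1+|\cdot|_G)^Qh\|_2$. For $h=\chi_0(2^{-j_0}\sqrt L)b_i$, the cancellation of $b_i$ bounds the right-hand side by
\[
C2^{j_0-k}2^{j_0Q/2}\|b_i\|_1\lesssim2^{-k/2}\alpha|B_i|.
\]
The low-frequency terms therefore add up to a function of $L^1$ norm $O(\alpha^{1-p}\|f\|_p^p)$, as required.

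\emph{Frequency cutoffs.} Let $\Phi_{j,m,l}$ be the product of slightly enlarged smooth cutoffs in $L$ and $\UU$, so that $S_{j,m,l}=\Phi_{j,m,l}S_{j,m,l}\Phi_{j,m,l}$. Its multiplier is supported where $L\sim4^{j-m}$ and, unless $j=-l$, $|\UU|\sim2^{j+l-2m}$. For fixed $l$ these sets have bounded overlap in $(j,m)$, so \eqref{eq:orth} applies.

Let $m=0$, $R=2^j$, $b=b^{-k}$ and $h_j=\Phi_{j,0,l}b$. Since $R^{-1}\le2^l\lesssim R$, the kernel $\varphi$ of $\Phi_{j,0,l}$ satisfies
\[
|\varphi(x,u)|\le C_MR^d2^{d_2l}(1+R|x|+R2^l|u|)^{-M}.
\]
For any set $Z$, the integral $\int_Z|b|^p$ is at most $C\alpha^p$ times the measure of the $C2^{-k}$-neighbourhood of $Z$. For a left translate of $\{|x|\le2^\tau/R,\ |u|\le2^\tau\}$, with $\tau\ge0$, this measure is $O(2^{\tau d}2^{-\delta k})$, because $R\ge2^{\delta k}$. Consequently
\begin{equation}\label{eq:sup}
|h_j|\lesssim(|b|^p*|\varphi|)^{1/p}\lesssim R^{d/p}A,\qquad A=\alpha\,2^{(d_2|l|-\delta k)/p}.
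\end{equation}

\emph{Proof of (a).} By the Riesz--Thorin theorem, the assumed estimate holds for all $q\in[p,q_0]$ with the same $c$. Hence, for $q\in\left]p,q_0\right]$,
\[
\|S_{j,0,l}b\|_q\lesssim2^{-c|l|}R^{-d(1/p-1/q)}\|h_j\|_q .
\]
We also have $|h_j|\lesssim\mathcal Mb$, where $\mathcal M$ is the composition of the Hardy--Littlewood maximal operators on $G$ and on $\g_2$. Following Hedberg \cite{Hed}, we use \eqref{eq:sup} when $R^{d/p}A\le\mathcal Mb$, and the maximal function otherwise. Summing two geometric series, we get
\[
\sum_{j>j_0}R^{-d(q/p-1)}|h_j|^q\lesssim A^{q-p}(\mathcal Mb)^p .
\]
Choose $q$ so close to $p$ that $d_2(q-p)/p<cq$. By \eqref{eq:orth} and the $L^p$ boundedness of $\mathcal M$, there is $c'>0$ such that
\[
\Big\|\sum_m\sum_{j>j_0}S_{j,m,l}b^{m-k}\Big\|_q^q\lesssim2^{-c'(|l|+k)}\alpha^{q-p}\sum_m\|b^{m-k}\|_p^p\lesssim2^{-c'(|l|+k)}\alpha^{q-p}\|f\|_p^p .
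\]
Now sum over $k$ and $l$ in $L^q$, and apply Chebyshev's inequality.

\emph{Proof of (b).} By \eqref{eq:key1} and \eqref{eq:diag}, the function $u_{k,l}=\sum_m\sum_{j>j_0}S_{j,m,l}b^{m-k}$ satisfies
\begin{equation}\label{eq:ukl1}
\|u_{k,l}\|_1\lesssim2^{-c|l|}\|f\|_1 .
\end{equation}
We next bound it in $L^2$. Fix $q\in\left]1,p_*\right[$, and let $E$ be the product of the unit balls. The bounds for $\varphi$ and $\int_Z|b|$ give $\|h_j\|_{L^1(y_iE)}\lesssim\alpha$ and $\|h_j\|_1\lesssim\|b\|_1$. So
\[
\sum_i\|h_j\|_{L^q(y_iE)}^2\le\|h_j\|_\infty^{2/q'}\sum_i\|h_j\|_{L^1(y_iE)}^{2/q}\lesssim(R^dA)^{2/q'}\alpha^{2/q-1}\|b\|_1 .
\]
Since $\sigma(q)+1/q'=1/2$, the second estimate of Proposition~\ref{prp:box} yields
\[
\|S_{j,0,l}b\|_2^2\lesssim2^{C|l|-2\delta k/q'}\,2^{jd}\|F_{j,0}\|_{(j)}^2\,\alpha\|b\|_1 .
\]
By orthogonality in $(j,m)$ and \eqref{eq:diag},
\begin{equation}\label{eq:ukl2}
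\|u_{k,l}\|_2^2\lesssim2^{C|l|-2\delta k/q'}\alpha\|f\|_1 .
\end{equation}
Fix a small $\eps>0$. Sum the terms with $|l|>\eps k$ in $L^1$, using \eqref{eq:ukl1}, and the others in $L^2$, using \eqref{eq:ukl2}. Chebyshev's inequality completes the proof.
\end{proof}

Propositions~\ref{prp:key} and~\ref{prp:cz}, with $\gamma=0$, prove statements (ii) and (iii) in Theorems~\ref{thm:main} and~\ref{thm:gen}. The strong type bounds in (iii) follow by interpolation and duality. For (i), apply (ii) at an exponent slightly smaller than $p$ and interpolate with $L^2$. Only the groups $N_{3,2}\times\R^n$ remain.

\section{A particular family of groups}\label{s:n32}

Let $G=N_{3,2}\times\R^n$, with any sublaplacian. Split off orthogonally the common kernel of the $J_\mu$. We can then choose coordinates $x=(x',x'')\in\R^3\times\R^n$, orthonormal on $\g_1$, and $u\in\R^3$, in which $J_\mu x=(\mu\times x',0)$. For a unit vector $v$, let $x_v$ be the component of $x'$ orthogonal to $v$. Let $\ell_k(s)=e^{-s/2}L_k(s)$, where $L_k$ is the Laguerre polynomial of type $0$. By \eqref{eq:mehler} and the generating function of the $L_k$, the kernel of $F(L)\zeta(\UU)$ is a positive constant times
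\begin{multline}\label{eq:lag}
\sum_{k\ge0}\int_{S^2}\int_0^\infty\int_{\R^{d_1-2}}F\big((2k+1)r+|\xi|^2\big)\,\zeta(rv)\,r^3\ell_k(r|x_v|^2/2)\\
\times e^{i\xi_1|x-x_v|}e^{irv\cdot u}\,d\xi\,dr\,dv .
\end{multline}

\begin{lem}\label{lem:n32}
Let $1\le T\lesssim R$, $1\le p\le2d_1/(d_1+2)$ and $\eps>0$. Then $C_\eps R^\eps$ is a cluster constant for every sector of size $T$.
\end{lem}
\begin{proof}
We use the notation of the proof of Proposition~\ref{prp:res}, but now with the majorant
\[
\frac1R\int\widehat\phi(t/R)e^{-it\lambda_0}e^{-(1-it)L}\chi_1(r)\one_\Sigma(v)\,dt .
\]
Split the integral into dyadic pieces $\jb{t}\sim\tau$, with $\tau\lesssim R$. Each piece has $L^2\to L^2$ norm $O(\tau/R)$. By \eqref{eq:lag}, its kernel is bounded by
\[
CR^{-1}\tau^{-(d_1-2)/2}\rho^4\sum_k\int_\Sigma\int_\R\big|\widehat{a_{k,v}}\big(-\rho(v\cdot u+(2k+1)t)\big)\big|\,dt\,dv,
\]
where $a_{k,v}(r)=\chi_1(r)r^3e^{-(2k+1)\rho r}\ell_k(\rho r|x_v|^2/2)$.

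The Fourier transform of $\ell_k(|\cdot|)$ is $2\Re\big[(i\xi-\frac12)^k(i\xi+\frac12)^{-k-1}\big]$, which is $O(\min\{\jb{\xi}^{-1},(k+1)\xi^{-2}\})$. The $L^1$ norm of a Fourier transform is dilation invariant and submultiplicative, so $\|\widehat{a_{k,v}}\|_1\lesssim e^{-k\rho/4}\log(k+2)$. The integral in $t$ equals $\|\widehat{a_{k,v}}\|_1/((2k+1)\rho)$. Hence the kernel is
\[
O\big(R^{-1}\tau^{-(d_1-2)/2}\rho^3|\Sigma|(\log2R)^2\big).
\]
By interpolation, the piece has $L^p\to L^{p'}$ norm $O\big(R^{-1}(\rho^3|\Sigma|)^{2\sigma}\tau^{1-\sigma d_1}(\log2R)^2\big)$. Since $\sigma d_1\ge1$, summation over $\tau$ gives \eqref{eq:unit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $N_{3,2}\times\R^n$]
By Lemma~\ref{lem:n32}, the estimate \eqref{eq:sector} holds for $p<p_G$ with $a_p$ replaced by $1$ and $T^\eps$ by $R^\eps$. As $D(\nu)=\jb{\nu}^2$, \eqref{eq:Xi} gives $\Xi^2\lesssim(\log2T)^3$. Since $T\lesssim R$, we obtain \eqref{eq:keyp} for $l>0$, with an additional factor $2^{j\gamma}$, for any $\gamma>0$. The case $l\le0$ was treated in \S\ref{s:sum}. Apply Proposition~\ref{prp:cz}(a) at an exponent slightly smaller than the given one, and interpolate with $L^2$.
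\end{proof}

For the counterexample we compute the asymptotics of the kernel. A stationary phase analysis of the term $k=0$ underlies \cite{MM26}, whereas we need all the terms. Fourth moments are used for lower bounds also in \cite{Ya}.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $M$ be large. Set $\gamma(r)=\chi_0(r)-\chi_0(Mr)$ for $r\ge0$, and $\gamma(r)=0$ for $r<0$. The kernel $f$ of $\chi_0(L)\gamma(|\UU|)$ has $L^1$ norm $O(1)$, uniformly in $M$. Its image $K=(1-L)_+^{(d-1)/2}f$ is the kernel of $(1-L)_+^{(d-1)/2}\gamma(|\UU|)$. We shall prove that $\|K\|_{L^{1,\infty}}\gtrsim\log M$.

\emph{Step 1: asymptotics.} The function $s_+^{(d-1)/2}$ is a constant times $\int_{\R^{d+1}}\delta_0(s-|\xi|^2)\,d\xi$. Insert this in \eqref{eq:lag} and integrate in $r$. Since $(d_1-2)+(d+1)=2d-4$, we obtain
\[
K(x,u)=c\sum_k\frac1{2k+1}\int_{S^2}\int_{\R^{2d-4}}e^{i\xi_1|x-x_v|}e^{irv\cdot u}\,r^3\gamma(r)\,\ell_k(r|x_v|^2/2)\,d\xi\,dv,
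\]
where now $r=(1-|\xi|^2)/(2k+1)$. Only finitely many $k$ contribute. The amplitudes are smooth and compactly supported in $\xi$, and they decay like a Gaussian in $x_v$, together with their $\xi$-derivatives.

Let $s=u\cdot x'/|x'|$, and let $u_\perp$ be the component of $u$ orthogonal to $x'$. Let $(x,u)$ tend to infinity under Euclidean dilations by $\lambda$, starting from a compact subset of the cone $\mathcal C=\{x'\neq0,\ s>0\}$. Parametrize the two hemispheres by
\[
v=\pm\Big(1-\frac{|y|^2}{|x'|^2}\Big)^{1/2}\frac{x'}{|x'|}+\frac y{|x'|},\qquad y\perp x'.
\]
Then $|x_v|=|y|$, and the region $|y|>\lambda^{1/4}$ is negligible. In the remaining region,
\begin{gather*}
dv=(1+o(1))|x'|^{-2}dy,\qquad|x-x_v|^2=|x|^2-|y|^2,\\
v\cdot u=\pm s+y\cdot u_\perp/|x'|+O(|y|^2/\lambda).
\end{gather*}
The phase is quadratic in $\xi$. Stationary phase gives the factor $(\pi(2k+1)/|v\cdot u|)^{d-2}e^{\mp i\vartheta}$, where $\vartheta=(d-2)\pi/2$. The critical value is
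\[
\frac{v\cdot u}{2k+1}+\frac{(2k+1)|x-x_v|^2}{4\,v\cdot u}=\pm\phi_k+r_k\frac{y\cdot u_\perp}{|x'|}+o(1),
\]
where
\[
\phi_k=\frac s{2k+1}+\frac{(2k+1)|x|^2}{4s},\qquad r_k=\frac1{2k+1}-\frac{(2k+1)|x|^2}{4s^2}.
\]
At the critical point $r=r_k+o(1)$. We integrate in $y$ by means of the identity
\[
\int_{\R^2}\ell_k(r|y|^2/2)e^{iy\cdot\xi}\,dy=(-1)^k\frac{4\pi}r\,\ell_k(2|\xi|^2/r).
\]
The result is
\begin{gather}
K=\sum_ka_k\cos(\phi_k-\vartheta)+o(\lambda^{-d}),\label{eq:asym}\\
a_k=c'(-1)^k\frac{(2k+1)^{d-3}}{s^{d-2}|x'|^2}\,r_k^2\gamma(r_k)\,\ell_k\Big(\frac{2r_k|u_\perp|^2}{|x'|^2}\Big),\notag
\end{gather}
where $c'>0$ does not depend on $M$, and $a_k=0$ when $r_k\le0$. Under Euclidean dilations, $a_k$ is homogeneous of degree $-d$ and $\phi_k$ of degree $1$.

\emph{Step 2: the terms do not cancel.} Let $\mathcal A=(\sum_ka_k^2)^{1/2}$, and let $\Omega$ be a compact subset of $\mathcal C\cap\{\mathcal A>4\}$. On $\Omega$ put
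\[
Z_\lambda=\mathcal A^{-1}\sum_ka_k\cos(\lambda\phi_k-\vartheta).
\]
The gradients of $s$ and $|x|^2/s$ are linearly independent on $\mathcal C$. So a sum $\sum_i\pm\phi_{k_i}$ has nowhere vanishing gradient, unless the odd integers $n_i=2k_i+1$ satisfy
\[
\sum_i\pm n_i=\sum_i\pm1/n_i=0 .
\]
With two or four terms, these equations have only the solutions in which the terms cancel in pairs. Indeed, $n_1+n_2=n_3+n_4$ and $1/n_1+1/n_2=1/n_3+1/n_4$ imply $n_1n_2=n_3n_4$. Also, $n_1+n_2+n_3=n_4$ is incompatible with $1/n_1+1/n_2+1/n_3=1/n_4$.

The Riemann--Lebesgue lemma therefore gives
\[
\lim_{\lambda\to\infty}\int_\Omega Z_\lambda^2=\tfrac12|\Omega|,\qquad\limsup_{\lambda\to\infty}\int_\Omega Z_\lambda^4\le\tfrac34|\Omega|.
\]
By the Paley--Zygmund inequality, for large $\lambda$ we have $|Z_\lambda|\ge1/2$ on a subset of $\Omega$ of measure at least $|\Omega|/20$. By \eqref{eq:asym}, $|K|>\lambda^{-d}$ on the Euclidean $\lambda$-dilate of this subset. Letting $\Omega$ increase and using the homogeneity of $\mathcal A$, we conclude that
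\[
\|K\|_{L^{1,\infty}}\gtrsim|\mathcal C\cap\{\mathcal A>4\}|\sim\int_{\mathcal C\cap\{1\le|x|\le2\}}\mathcal A .
\]

\emph{Step 3: divergence of the integral.} For dyadic $P\in[8,M/4]$ consider the disjoint regions
\[
\mathcal C_P=\{1\le|x|\le2,\ |x'|\ge|x|/2,\ P\le s/|x|<2P\}.
\]
If $P/2\le2k+1\le P$, then on $\mathcal C_P$ we have $r_k\sim1/P$ and $\gamma(r_k)=1$. Thus
\[
|a_k|\sim P^{-3}\,|\ell_k(2r_k|u_\perp|^2/|x'|^2)|.
\]
It is known that $\int_0^\infty|\ell_k|\sim k^{1/2}$ for $k\ge1$ \cite[Lemma~1.5.4]{Th}. Integrating in $u_\perp$, $s$ and $x$, we obtain $\int_{\mathcal C_P}|a_k|\sim P^{-1/2}$. There are about $P/4$ such values of $k$, and $\mathcal A\ge P^{-1/2}\sum|a_k|$, where the sum runs over these values. Hence $\int_{\mathcal C_P}\mathcal A\gtrsim1$. Summing over $P$ gives $\|K\|_{L^{1,\infty}}\gtrsim\log M$.
\end{proof}

\end{document}
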